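# A short proof of the O(n⁶) bound for the word problem in generalized Higman groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Laun proved that the word problem of the generalized Higman group $H_f(1,q)$ is solvable in time $O(n^6)$ for all $q\ge2$ and $f\ge4$. We give a short proof. The algorithm has one rule: slide two powers of the same generator towards each other, and merge them if they meet. The tower-sized exponents that arise are never brought to a normal form, and all tests on them are done by one carry recurrence. Replacing an array by a balanced tree improves the bound to $O(n^5\log^2 n)$.

## 1. Introduction

Fix integers $q\ge 2$ and $f\ge 4$, and let
$$H=H_f(1,q)=\langle\, a_i\ (i\in\mathbb Z/f\mathbb Z)\mid a_{i+1}a_ia_{i+1}^{-1}=a_i^q\,\rangle .$$

**Theorem 1.** *Whether a word of length $n$ in the $a_i^{\pm1}$ represents $1$ in $H$ can be decided in time $O(n^6)$, and in fact in time $O(n^5\log^2n)$.*

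As in earlier work, time is measured on a random-access machine. Our registers hold only $O(\log n)$ bits.

**Previous results.** The group $H_4(1,2)$ is due to Higman [7]. Its word problem is difficult because short words can equal $a_i^x$ for a tower-sized $x$. Myasnikov, Ushakov and Won [12] introduced *power circuits* to compute with such numbers. Diekert, Laun and Ushakov [4] used them to obtain the bound $O(n^6)$ for $H_4(1,2)$. Laun [8] extended this bound to all $q\ge2$ and $f\ge4$.

To my knowledge, [8] remains both the best bound and the simplest proof. Later work on conjugacy in Higman's group [1] builds on the same machinery, and the parallel algorithms for Baumslag groups in [11] also use reduced circuits and compact representations.

The proof in [8] has two parts.

- The group theory uses a seven-rule rewriting system to decide membership in a free subgroup. This runs inside a Britton-type reduction for an amalgam.
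- The arithmetic uses a reduction procedure for base-$q$ power circuits. Reaching $O(n^6)$ further requires a confluent rewriting system for compact signed-digit expansions, a linear-time compactification algorithm, a tree of markings and an amortized analysis.

**What is new.** We replace both parts.

1. Theorem 2 shows that a single cancellation rule, with integer exponents only, solves the word problem. Amalgams occur in its proof but not in the algorithm.
2. Lemma 5 makes circuit reduction unnecessary. To test a sum of powers of $q$, it suffices to know the order of the exponents and their differences capped at $O(\log n)$. The same test computes this information for each new exponent.

The running time then follows by direct counting. The bound $O(n^5\log^2n)$ also appears to be new. Apart from textbook sorting and searching, the only result we use without proof is the normal form theorem for amalgams.

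**Borrowed ideas.** Theorem 2 is modelled on Green's normal form theorem for graph products [6]; see [5] for a twisted variant. The amalgam decompositions are the classical ones [7, 13]. Our nodes form an unreduced power circuit in the spirit of [12]. Keeping nodes sorted, and tracking the total number of terms, are ideas from [4]. That large gaps between exponents are interchangeable is familiar from sparse polynomials [3, 9].

## 2. One cancellation rule

A *syllable* is a symbol $a_i^x$ with $x\in\mathbb Z\setminus\{0\}$, and its *letter* is $a_i$. From now on a *word* is a sequence of syllables, and its *length* is the number of syllables. A *swap* replaces two adjacent syllables as follows, in either direction:
$$a_{i+1}^{y}\,a_i^{x}\ \longleftrightarrow\ a_i^{xq^y}\,a_{i+1}^{y},\qquad\text{provided that both $x$ and $xq^y$ are integers.}$$
By the defining relations, a swap does not change the group element.

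A *pinch* is a subword $s\,u\,s'$ with the following properties: $s$ and $s'$ are syllables with the same letter, and they can be made adjacent by swapping $s$ rightwards through a prefix of $u$ and $s'$ leftwards through the rest of $u$. Subwords are always contiguous, and $u$ may be empty. Note that $u$ cannot contain the letter of $s$. Once adjacent, the two syllables can be *merged*: $a_i^xa_i^y$ becomes $a_i^{x+y}$, or disappears if $x+y=0$.

A word is *reduced* if it contains no pinch. Subwords of a reduced word are reduced.

**Theorem 2.** *Let $Q_i\le H$ be the subgroup generated by all letters except $a_i$. A reduced word containing the letter $a_i$ does not represent an element of $Q_i$. In particular, a nonempty reduced word does not represent $1$.*

### 2.1 Preliminaries

In an amalgam $G_1*_CG_2$, call a product $g_1\cdots g_r$ with $r\ge1$ *alternating* if its terms lie alternately in $G_1\setminus C$ and $G_2\setminus C$, starting with either. The normal form theorem [10, Theorem IV.2.6] says that $G_1$ and $G_2$ embed in the amalgam and that no alternating product equals $1$. We use two immediate consequences.

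**(A1)** An alternating product that starts in one factor does not lie in the other factor. In particular it does not lie in $C$, and $G_1\cap G_2=C$.

**(A2)** If two alternating products $g_1\cdots g_r$ and $h_1\cdots h_s$ are equal, then $g_1C=h_1C$.

For (A1), if $h$ lies in the other factor, then $h^{-1}g_1\cdots g_r$ is alternating, after absorbing $h^{-1}$ into $g_1$ if $h\in C$. For (A2), if $h_1^{-1}g_1\notin C$, then $h_s^{-1}\cdots h_1^{-1}g_1\cdots g_r$ is alternating, after combining $h_1^{-1}$ and $g_1$ if they lie in the same factor.

**Lemma 3.** *Let $B=\langle \alpha,\tau\mid \tau\alpha\tau^{-1}=\alpha^q\rangle$, with swaps defined as for $\alpha=a_i$ and $\tau=a_{i+1}$.*

*(a) The elements $\alpha,\tau$ have infinite order, and $\langle\alpha\rangle\cap\langle\tau\rangle=1$.*

*(b) If $\tau^y\alpha^x=\alpha^{x'}\tau^{y'}$, then $y'=y$ and $x'=xq^y$.*

*(c) A reduced word in $\alpha,\tau$ has at most three syllables. If it represents a power of one letter, it does not contain the other.*

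*Proof.* The group $B$ acts on $\mathbb Q$ by $\alpha(z)=z+1$ and $\tau(z)=qz$. Then $\tau^k\alpha^x\tau^l$ acts as $z\mapsto q^{k+l}z+xq^k$. This gives (a) and (b).

In a reduced word, adjacent syllables have different letters. Moreover, $\alpha^x\tau^k\alpha^y$ is always a pinch: $\alpha^y$ can move left if $k>0$, and $\alpha^x$ can move right if $k<0$. So a reduced word has at most one $\alpha$-syllable. If it has none, (c) follows from (a).

Otherwise the word is $\tau^k\alpha^x\tau^l$ with $x\ne0$, where a factor $\tau^0$ is omitted. It moves $0$, so it is not a power of $\tau$. If it is a power of $\alpha$, then $l=-k$ and $xq^k\in\mathbb Z$. This forces $k=0$, since otherwise $\tau^k$ could be swapped past $\alpha^x$ and the word would be a pinch. ∎

Let $P_m=\langle t_1,\dots,t_m\mid t_{j+1}t_jt_{j+1}^{-1}=t_j^q\ (1\le j<m)\rangle$, so that $P_2=B$.

**Lemma 4.** *For $m\ge3$ we have $P_m=B*_{\langle t_2\rangle}P_{m-1}$, where $B=\langle t_1,t_2\rangle$ and $P_{m-1}=\langle t_2,\dots,t_m\rangle$. Nonzero powers of $t_1$ and $t_m$ lie outside $\langle t_2\rangle$. Hence $t_1,t_m$ freely generate a free group.*

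*Proof.* The presentation gives this amalgam provided the first generator of $P_{m-1}$ has infinite order. That holds in $P_2$, and it passes inductively to $P_m$ because $B$ embeds. The claim about $t_1$ is Lemma 3(a). For $t_m$, use the homomorphism $P_m\to\mathbb Z$ sending $t_m$ to $1$ and the other generators to $0$. Thus every nonempty freely reduced word in $t_1,t_m$ is an alternating product. ∎

For any $i$, write $a,b,c$ for $a_{i-1},a_i,a_{i+1}$. Since $f-1\ge3$, Lemma 4 applies to both $P_3$ and $P_{f-1}$. Amalgamating them along the free subgroups it provides gives exactly the presentation of $H$. Therefore
$$H=K*_FQ_i,\qquad K=\langle a,b\rangle*_{\langle b\rangle}\langle b,c\rangle .$$
Here $K\cong P_3$, $Q_i\cong P_{f-1}$, the group $F=\langle a,c\rangle$ is free, and both factors of $K$ are copies of $B$. Every nontrivial element of $F$ is an alternating product in $K$ whose terms are powers of $a$ and $c$.

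### 2.2 Proof of Theorem 2

Take a counterexample $w$ of minimal length, over all $i$, and use the notation above. So $w$ is reduced, contains $b$, and lies in $Q_i$. Its first letter is $b$, since otherwise deleting the first syllable would give a shorter counterexample.

**Step 1: $w$ uses only the letters $a,b,c$, and $w\in F$.**

Suppose that $w$ contains another letter. Cut it into blocks: the longest prefix in $a,b,c$, then the longest following subword without $b$, then the longest following subword in $a,b,c$, and so on.

There are at least two blocks, so each is a reduced word shorter than $w$. Each begins with some letter $a_j\notin\{a,c\}$. By minimality it lies outside $Q_j$, and hence outside $F\le Q_j$. Thus $w$ is an alternating product in $K*_FQ_i$ that starts in $K$. By (A1), this contradicts $w\in Q_i$.

So $w$ uses only $a,b,c$, and $w\in K\cap Q_i=F$.

**Step 2: the first two syllables of $w$ can be swapped.**

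By (A1) in $K$, we have $F\cap\langle b\rangle=1$, so $w$ is not a single syllable. Write $w=b^xd^yv$ with $d\in\{a,c\}$, and let $d'$ be the other one of $a,c$. Cut $w$ into blocks: the longest prefix in $b,d$, then the longest following subword in $b,d'$, and so on.

Each block is reduced and contains $a$ or $c$, so by Lemma 3(c) it lies outside $\langle b\rangle$. Thus the blocks form an alternating product in $K$, and in particular $w\neq1$. Again by Lemma 3(c), the first block is $b^xd^y$ or $b^xd^yb^z$.

As a nontrivial element of $F$, the element $w$ is also an alternating product of powers of $a$ and $c$. By (A2), the first term of that product lies in $b^xd^y\langle b\rangle\subseteq\langle b,d\rangle$. By (A1) it is therefore a power of $d$. So $b^xd^y=d^{y'}b^{x'}$ for some integers $x',y'$. By Lemma 3(b), this equality is a swap.

**Step 3: a shorter counterexample.**

The word $b^{x'}v$ contains $b$, is shorter than $w$, and represents $d^{-y'}w\in Q_i$. It is also reduced. Indeed, $v$ contains no pinch, and a pinch starting at $b^{x'}$, preceded by the swap of Step 2, would give a pinch of $w$ starting at $b^x$. This contradicts minimality. ∎

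## 3. Arithmetic without normal forms

Let $n\ge2$ be the input length. Let $L$ be the least positive integer with $q^L>2n^2+L$. Then $L=O(\log n)$ and $q^L=O(n^2)$. We precompute $q^0,\dots,q^L$.

A *sum* is a list of terms $\pm q^e$, each stored as a sign and a pointer to a node $e$. A *node* is a stored sum whose value is an integer and whose terms point to earlier nodes. The first node is $0$, the empty sum. We use the same symbol for a sum and its value. The *size* of a sum or node is its number of terms.

Terms may repeat or cancel, nodes may be negative, and different nodes may have equal values. Nothing is ever simplified. Sums are added by concatenation and negated by changing signs. For a sum $y$ with integer value, we form $xq^y$ by the rule
$$\Big(\sum_j\pm q^{e_j}\Big)\,q^y=\sum_j\pm q^{e_j+y}.\tag{1}$$
This creates one new node $e_j+y$ for each term of $x$. The result has the same size as $x$.

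We keep an array of pointers to all nodes, sorted by value. For each pair of neighbours $e\le e'$ in the array we store the *capped gap* $\min(e'-e,L)$. Each node $e$ also carries a *label* $\lambda(e)$, the total of the capped gaps to its left. For any two nodes, $e\le e'$ holds if and only if $\lambda(e)\le\lambda(e')$, and in that case
$$\min(e'-e,\,L)=\min(\lambda(e')-\lambda(e),\,L).\tag{2}$$
Indeed, either no gap between them exceeds $L$ and the two differences are equal, or both differences are at least $L$.

There will be $O(n^3)$ nodes, so pointers and labels have $O(\log n)$ bits.

**Lemma 5.** *Given a sum $S$ of size $m<q^L$, we can decide whether $S\ge0$ and whether $S\in\mathbb Z$ in time $O(n^2\log n)$.*

*Proof.* Add a dummy term $0\cdot q^0$ and sort the terms by label. This gives
$$S=\sum_{j=0}^m\varepsilon_jq^{e_j},\qquad e_0\le\dots\le e_m.$$
Put
$$r_j=\sum_{l\le j}\varepsilon_lq^{e_l-e_j},\qquad k_j=\lfloor r_j\rfloor,\qquad \delta_j=e_j-e_{j-1}.$$
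Then $r_0=k_0=\varepsilon_0$ and $r_j=r_{j-1}/q^{\delta_j}+\varepsilon_j$. Since $q^{\delta_j}$ is a positive integer,
$$k_j=\lfloor k_{j-1}/q^{\delta_j}\rfloor+\varepsilon_j,$$
$$r_j\in\mathbb Z\iff r_{j-1}\in\mathbb Z\ \text{ and }\ q^{\delta_j}\mid k_{j-1}.$$

We have $|k_{j-1}|\le m<q^L$. So for every $\delta_j\ge L$, the floor above is $0$ if $k_{j-1}\geq 0$ and $-1$ otherwise, and the divisibility holds exactly when $k_{j-1}=0$. We may therefore replace $\delta_j$ by $\min(\delta_j,L)$ in both recurrences, and this number is known from (2). One pass now computes all $k_j$ and determines which $r_j$ are integers.

Finally, $S=r_mq^{e_m}$, so $S\ge0$ if and only if $k_m\ge0$. If $j$ is the position of the dummy term, then $e_j=0$ and all later terms are integers. So $S\in\mathbb Z$ if and only if $r_j\in\mathbb Z$. Sorting dominates the running time. ∎

**Lemma 6.** *A new node $e$ of size at most $n^2$ can be inserted in time $O(n^3)$, provided there are $O(n^3)$ existing nodes, each of size at most $n^2$.*

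*Proof.* Let $e'$ be an existing node and let $0\le d\le L$ be an integer. Write $d$ as $d$ copies of $q^0$. Then $\pm(e-e')-d$ is a sum of size at most $2n^2+L$, and all its terms point to existing nodes. Lemma 5 decides whether it is nonnegative.

Binary search finds the position of $e$ with $O(\log n)$ such tests. Another $2L$ tests give the capped gaps to its neighbours. This costs $O(n^2\log^2n)$. Inserting $e$ into the array and recomputing all labels costs $O(n^3)$. ∎

## 4. The algorithm: proof of Theorem 1

Store the exponent of each syllable as a sum. Initially there are $n$ syllables, each with exponent $\pm q^0$. Repeat the following.

> **Round.** For each pair $s,s'$ of successive syllables with the same letter, run a *trial* on a copy of the word. Swap $s$ rightwards until it reaches $s'$ or a swap fails. Then swap $s'$ leftwards until it reaches $s$ or a swap fails. If the two are now adjacent, merge them, adopt the copy as the current word, and end the round.
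>
> If no trial succeeds, stop. Answer "trivial" if and only if the word is empty.

Here "successive" means that the letter does not occur between $s$ and $s'$.

An attempted swap fails at once unless the two indices differ by $\pm1$. Otherwise it forms $xq^{\pm y}$ by (1) and tests it for integrality by Lemma 5. A merge concatenates two sums, and tests the result $S$ for zero by testing $S\ge0$ and $-S\ge0$. Nodes created in failed attempts or trials simply remain in the array.

**Correctness.** Swaps and merges preserve the group element. Suppose $s\,u\,s'$ is a pinch. Its trial moves $s$ at least as far as the pinch requires. What remains of $u$ is then an unchanged suffix through which $s'$ can pass, so the trial succeeds. Hence the final word is reduced, and the answer is correct by Theorem 2.

**There are at most $n$ rounds.** Every round but the last starts with at least two syllables and shortens the word.

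**There are at most $4n^2$ attempted swaps.** In one round, a syllable with letter $a_j$ is passed at most twice: once in a trial for $a_{j-1}$ and once in a trial for $a_{j+1}$. In addition, each of the at most $n$ trials has at most two failed attempts.

**There are at most $4n^3+1$ nodes.** Swaps preserve the size of each exponent, and merges add sizes or delete syllables. So the exponents of the word always have total size at most $n$. By (1), an attempted swap creates at most $n$ nodes.

**Every node has size at most $n^2$.** Follow one term $\pm q^e$ of one syllable through a trial. An attempted swap with another syllable replaces $e$, if at all, by a node whose size is larger by the size of that other syllable's exponent. Any two syllables take part in at most one attempt together during the trial. So the total increase is at most $n$. Every trial of a round starts from the same word, and the initial node $0$ has size zero. By induction, the nodes created in round $r$ have size at most $rn\le n^2$.

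**Total time.** By Lemma 6, creating and inserting all nodes takes time $O(n^3)\cdot O(n^3)=O(n^6)$. The $O(n^2)$ integrality and zero tests take $O(n^4\log n)$. Finding the pairs $s,s'$ and copying words takes $O(n^3)$. This proves the bound $O(n^6)$.

**The sharper bound.** Only the array update in Lemma 6 costs more than $O(n^2\log^2n)$ per node. Keep the nodes in a red–black tree instead. Each vertex stores the capped gap to its predecessor and the total of these gaps over its subtree, just as an order-statistic tree stores subtree sizes [2, Chapter 14]. Inserting a vertex at a known position, or changing a gap, takes time $O(\log n)$.

A label is now computed on demand in time $O(\log n)$ by walking to the root, so the bound in Lemma 5 is unchanged. Binary search becomes descent from the root. Each of the $O(n^3)$ nodes therefore costs $O(n^2\log^2n)$, and the total is $O(n^5\log^2n)$. ∎
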